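\documentclass[prl,twocolumn,nofootinbib,aps]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\n}{\bm n}
\newcommand{\e}{\bm e}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\w}{\bm w}
\newcommand{\f}{\bm f}
\newcommand{\bd}{\bm d}
\newcommand{\bq}{\bm q}
\newcommand{\bsig}{\bm\sigma}
\newcommand{\bet}{\bm\eta}
\newcommand{\bom}{\bm\omega}
\newcommand{\hth}{\hat{\bm\theta}}
\newcommand{\hph}{\hat{\bm\phi}}
\newcommand{\jb}{{\bar\jmath}}

\begin{document}

\title{Statistical mechanics of bent twisted ribbons\\
with three unequal stiffnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat a ribbon with three unequal elastic constants whose ends are held
at arbitrary orientations. We obtain the fluctuation determinant of every
equilibrium in closed form and reduce stability to two inequalities. We then
find exactly which equilibria have the lowest energy, and with them the free
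energy in the stiff limit. The answer changes character when one stiffness
exceeds the sum of the other two, as it does for a thin strip. In geometrical
terms, we locate the first conjugate points and the cut locus of a general
left invariant metric on $SU(2)$ and $SO(3)$, and find the diameter of the
former.
\end{abstract}

\maketitle

Many slender molecules and nanostructures are not round. A graphene ribbon
bends far more readily out of its plane than within it, and in DNA the
inequality of the grooves couples bending to twist \cite{markosiggia}. When
such an object is short compared with its persistence length, its response to
bending and twisting is set by the shape of least energy, with a thermal
correction given by the determinant of the fluctuations about that shape.
Sinha and Samuel \cite{ss} computed this correction for a ribbon with a single
bending stiffness held at fixed torque. Their equilibria are helices, and
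their formula for the determinant rests on rotational symmetry about the
tangent. Without that symmetry the determinant can be reduced to a system of
differential equations \cite{cotta}, and the stability of straight and helical
states has been analyzed \cite{majumdar,cicalese}. Here we remove the
symmetry and treat all equilibria. We also settle a question that a
determinant cannot answer: which equilibrium is the global minimum, and so
dominates the partition function?

The same questions arise in geometry, where the equilibria are the geodesics
of a left invariant metric on the rotation group. When two stiffnesses are
equal, the conjugate points \cite{bates}, the cut locus \cite{sakai,ps} and
the diameter \cite{pod} are known, and these results have recently been
extended to lens spaces \cite{lens}. For three unequal stiffnesses we know
only of bounds, on the first conjugate point \cite{llp}, on the diameter
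\cite{egs,lauret} and, when one stiffness is infinite, on the cut time
\cite{bs}. We replace the first two by exact results and find the cut time
for all finite stiffnesses. From this literature we borrow the use of
reflections and of the midpoint of an arc to find competing minima
\cite{ms,ps}, the Andoyer angles \cite{bonnard}, and the idea of following
the point at which a geodesic returns to a plane of symmetry \cite{itoh}.

The experiment we have in mind has one end of the ribbon clamped and the
other attached to a particle whose orientation is controlled and whose
position is free. The ribbon then carries a moment but no force. We take it
to be straight and untwisted when relaxed and, as is usual in the wormlike
chain model, we allow it to pass through itself.

We begin with the equilibria. We next solve the equations for small
fluctuations, which gives the determinant and the condition for stability.
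We then identify the ground states. Finally we put these results together to
obtain the free energy and the moment angle relation.

We describe the material frame by a unit quaternion $q(s)=q_0+\bq$, with
$q(0)=1$ and $dq/ds=q\bm\Omega/2$. Vectors are identified with imaginary
quaternions. The energy is
\begin{equation}
{\cal E}=\frac12\int_0^L
\big(A_1\Omega_1^2+A_2\Omega_2^2+A_3\Omega_3^2\big)\,ds .
\label{energy}
\end{equation}
Since the position of the end is free, it does not matter which material
direction is the tangent. Any positive quadratic energy, including one with
twist--bend coupling, therefore takes this form in its principal axes $\e_i$.
We assume $A_1<A_2<A_3$ and write $a_i=1/A_i$ and
$a={\rm diag}(a_1,a_2,a_3)$. The clamp fixes $q(L)$, including its sign,
which no continuous deformation can change. A \emph{ground state} is a
configuration of least energy for given $q(L)$. Ground states exist and are
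smooth equilibria \cite{milnor}.

By Kirchhoff's analogy the equilibria are the motions of a free asymmetric
top \cite{landau}. The moment $\bm J=J\n$ is constant in space. Using
$t=Js$ as the variable and putting $\ell=JL$, we have in the material frame
\begin{equation}
\dot\n=\n\times a\n,\qquad \dot q=\tfrac12\,q\,(a\n).
\label{euler}
\end{equation}
The quantity $h=\n\cdot a\n$ is conserved, $a_3\le h\le a_1$, and the energy
is ${\cal E}_{cl}=h\ell^2/2L$. We call an equilibrium \emph{uniform} if $\n$
is a principal axis. A half turn about a principal axis is a symmetry, which
reverses two of the $n_i$ and the same two $q_i$. Up to half turns and a
shift of $t$, the nonuniform solutions are
\begin{gather}
n_1=\sqrt{\frac{h-a_3}{a_1-a_3}}\;c_1,\qquad
n_3=\sqrt{\frac{a_1-h}{a_1-a_3}}\;c_3,\nonumber\\
n_2=\sqrt{(a_1-h)(h-a_3)}\;y .
\label{jacobi}
\end{gather}
Here $c_1={\rm dn}\,\varpi t$, $c_3={\rm cn}\,\varpi t$ and
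$y=\varpi^{-1}{\rm sn}\,\varpi t$, with $\varpi^2=(a_1-a_2)(h-a_3)$ and
modulus $k^2=(a_2-a_3)(a_1-h)/\varpi^2$, which may exceed one.

We now pass to the space frame, where $\n$ is fixed and the tensor $a$
rotates. For a nonuniform equilibrium write the rate of rotation as
$\bom=a\n=h\n+r\e$, with $\e$ a unit vector normal to $\n$ and $r>0$.
Let $\bu=\n\times\e$ and let $\chi$ be the angle through which $\e$ has
turned about $\n$ since $t=0$. This is the polar angle of Poinsot's
herpolhode. We write $a_{eu}=\e\cdot a\bu$ and so on, so that $a_{nn}=h$,
$a_{ne}=r$ and $a_{nu}=0$. Eq.~(\ref{euler}) says that $\dot\bom=r\,a\bu$,
that is,
\begin{equation}
\dot r=r\,a_{eu},\qquad \dot\chi=a_{uu}>0 .
\label{rchi}
\end{equation}
Evaluating $\n\cdot(a-a_1)(a-a_3)\n$, $\det(a-h)$ and ${\rm tr}\,a$ in the
two frames gives
\begin{gather}
r^2=(a_1-h)(h-a_3)-(a_1-a_2)(a_2-a_3)n_2^2,\nonumber\\
a_{uu}=h+P/r^2,\qquad a_{ee}={\rm tr}\,a-h-a_{uu},
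\label{explicit}
\end{gather}
where $P=(h-a_1)(h-a_2)(h-a_3)$.

Let us change the initial moment in Eq.~(\ref{euler}) from $\n$ to
$\n+\epsilon\bv_0$. The frame at $t$ is rotated by a small vector
$\epsilon\bet(t)$, and the material components of the moment change by those
of $\epsilon\bv(t)$, where
\begin{equation}
\bv=\bv_0+\n\times\bet,\qquad \dot\bet=a\bv,\qquad \bet(0)=0 .
\label{linear}
\end{equation}
The fluctuation determinant in Van Vleck's form, normalized to one for the
relaxed ribbon, is
\begin{equation}
\Delta=\frac{A_1A_2A_3}{\ell^3}\,
\det\frac{\partial\bet(\ell)}{\partial\bv_0}.
\label{vv}
\end{equation}
It is the Jacobian of the map from the initial strain $L\bm\Omega(0)$ to the
final frame.

Eq.~(\ref{linear}) can be solved completely. Rescaling and shifting $t$ give
two solutions,
\begin{align}
\bv&=\n+tr\bu, & \bet&=t\bom,\label{sol1}\\
\bv&=r\bu, & \bet&=r\e-r_0\e_0,\label{sol2}
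\end{align}
where the subscript $0$ denotes initial values. A third is
\begin{equation}
\bv=\n-\frac hr\e+\gamma r\bu,\quad
\bet=\frac hr\bu-\frac h{r_0}\bu_0+\gamma r\e .
\label{sol3}
\end{equation}
Indeed, by Eq.~(\ref{rchi}) the $\n$ and $\bu$ components of $\dot\bet=a\bv$
hold identically, and the $\e$ component holds if
\begin{equation}
\gamma(t)=\int_0^t\Big[1-\frac{h\,(a_{ee}-a_{uu})}{r^2}\Big]dt' .
\label{gamma}
\end{equation}
Differentiating $\e\cdot a\bu$ gives
$\dot a_{eu}=(a_{uu}-h)(a_{uu}-a_{ee})-r^2$. For $h\ne a_2$ we can therefore
also write
\[
\gamma(\ell)=\ell+\frac hP\Big(\Big[\frac{\dot r}r\Big]_0^\ell
+\int_0^\ell r^2dt\Big).
\]
Thus $\gamma$ and $\chi$ are elliptic integrals of the second and third
kinds.

The three vectors $\bv_0$ have determinant $h$. Of the three vectors
$\bet(\ell)$ only the first has a component along $\n$, equal to $h\ell$.
Taking the cross product of the other two, we find
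\begin{gather}
\Delta=A_1A_2A_3\,D/\ell^2,\nonumber\\
D=h\Big[2-\Big(\frac r{r_0}+\frac{r_0}r\Big)\cos\chi\Big]
-\gamma\,r\,r_0\sin\chi ,
\label{main1}
\end{gather}
with $r$, $\chi$ and $\gamma$ evaluated at $t=\ell$. Eq.~(\ref{main1}) is our
first main result.

A uniform equilibrium is simpler. Here $h$ is one of the $a_i$. Call the
other two $a'$ and $a''$, and put $\nu^2=(a'-h)(a''-h)$. The part of $\bv$
normal to $\n$ obeys $\dot\bv=\n\times(a-h)\bv$ in the material frame, which
itself turns at the rate $h$. If $\Phi$ is the resulting unimodular map from
$\bv_0$ to $\bv(\ell)$, then $D=h\det(\Phi-1)=h(2-{\rm tr}\,\Phi)$, or
\begin{multline}
D=h\big[\,2-2\cos h\ell\cos\nu\ell\\
+(a'+a''-2h)\,\nu^{-1}\sin h\ell\sin\nu\ell\,\big].
\label{uniform}
\end{multline}

The derivation of Eq.~(\ref{main1}) does not need the $A_i$ to be ordered or
distinct, so we can compare it with earlier work. Take unit bending
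stiffness and twist stiffness $C$, and let $\mu$ be the component of $\n$
along the tangent. Then $\chi=\ell$ and
\[
D=2h(1-\cos\ell)+(C^{-1}-1)(1-\mu^2)\,\ell\sin\ell ,
\]
whose zeros are the conjugate points of Ref.~\cite{bates}. The limit
$C\to0$ at fixed torque $\tau=J\mu$ frees the twist, as in Ref.~\cite{ss}.
The angle $\alpha$ between the end tangents obeys
$\cos\alpha=\mu^2+(1-\mu^2)\cos(\tau L/\mu)$, and we get
\[
\Delta\to\frac{\mu}{\ell^2}\frac{d\cos\alpha}{d\mu},\qquad
\Delta^{-1}\to\frac{L^2}{2\sin\alpha}\frac{\partial J^2}{\partial\alpha}.
\]
The first form reproduces the instability condition of Ref.~\cite{ss}. The
second is their formula for the determinant, up to normalization, with the
total moment $J$ in place of their bending moment. The two moments agree at
$\tau=0$. At $\tau\ne0$ it is $J$ that must be used, as one also sees
directly: the Jacobian from the initial curvature $\kappa=\sqrt{J^2-\tau^2}$
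to the final tangent is $\sin\alpha\,(\partial\alpha/\partial\kappa)/\kappa L^2$.

We turn to stability, by which we mean that the second variation of
${\cal E}$ is positive definite. By Jacobi's theorem \cite{milnor}, this
holds if and only if $\Delta$ has no zero at lengths in $(0,\ell]$, and the
second variation is nonnegative if and only if there is no zero in
$(0,\ell)$. For uniform equilibria Eq.~(\ref{uniform}) decides the matter.
For the others put $z=1/r$ and
\[
G=\frac{D}{rr_0\sin\chi}
=h\,\frac{2zz_0-(z^2+z_0^2)\cos\chi}{\sin\chi}-\gamma .
\]
With $x=(z_0-z\cos\chi)/\sin\chi$ and $\bm V=z\e-x\bu$,
Eqs.~(\ref{rchi}) and (\ref{gamma}) give
\begin{align}
\dot G&=h\,(a_{ee}z^2-2a_{eu}xz+a_{uu}x^2)-1\nonumber\\
&=(\n\cdot a\n)(\bm V\cdot a\bm V)-(\n\cdot a\bm V)^2>0 .
\end{align}
The last step is the Cauchy--Schwarz inequality, which is strict because
$\bm V$ is nonzero and normal to $\n$. Since $G\to0$ as $t\to0$, we have
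$D>0$ for $0<\chi<\pi$. At $\chi=\pi$, $D>0$ by inspection. For
$\pi<\chi<2\pi$, $G$ rises from $-\infty$, so $D$ has at most one zero, at
which it changes sign. At $\chi=2\pi$, $D=-h(r-r_0)^2/rr_0\le0$. Hence
\begin{equation}
\text{stable}\iff\chi<2\pi\ \text{ and }\ \Delta>0 .
\label{stable}
\end{equation}
Whatever the stiffnesses, buckling occurs after the herpolhode has made more
than half a turn and no later than one full turn. Previously the first
conjugate point was known to lie in $2\pi A_1\le\ell\le2\pi A_3$ \cite{llp}.

A stable equilibrium may be only metastable. To find the ground states we
use angles adapted to the stiffest axis. Let $j$ be $1$ or $2$ and let $\jb$
be the other of the two. Put $\f_1=\e_j$ and $\f_2=\e_3\times\e_j$, and write
\begin{gather*}
\n=\sin\theta\,(\cos\phi\,\f_1+\sin\phi\,\f_2)+\cos\theta\,\e_3,\\
b(\phi)=a_j\cos^2\phi+a_\jb\sin^2\phi .
\end{gather*}
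Then $h=b\sin^2\theta+a_3\cos^2\theta$. Let $\hth$ and $\hph$ be the usual
unit vectors, and let $\psi$ be the angle through which they have turned in
space about $\n$. Eq.~(\ref{euler}) becomes
\begin{gather}
\dot\theta=(a_j-a_\jb)\sin\theta\sin\phi\cos\phi,\nonumber\\
\dot\phi=(b-a_3)\cos\theta,\qquad
\dot\psi=h+\dot\phi\cos\theta=b .
\label{angles}
\end{gather}
For $a_3\le h\le a_j$, the \emph{reference solution} starts from
$\phi=\psi=0$ with $0\le\theta\le\pi/2$. We define $p_j(h)$ and $\phi_j(h)$
as the values of $t$ and $\phi$ at which $\psi=\pi$. Since $\dot\psi>0$, these
are continuous functions, smooth for $a_3<h<a_j$. They are given by
quadratures, because $\dot\phi^2=(b-h)(b-a_3)$. As long as $\dot\phi>0$,
\begin{equation}
\psi=S(\phi,h)\equiv\int_0^\phi\frac{b\,d\phi'}{\sqrt{(b-h)(b-a_3)}} .
\label{S}
\end{equation}

Let $\Psi(h)$ be the gain in $\psi$ over a quarter period of $\n$. For
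$h<a_2$ the angle $\phi$ increases without bound, and $\Psi=S(\pi/2,h)$ for
either $j$. This function increases from
\[
\Psi(a_3)=\frac\pi2\Big[1+\frac{a_3}{\sqrt{(a_1-a_3)(a_2-a_3)}}\Big]
\]
to infinity as $h\to a_2$. Note that $\Psi(a_3)<\pi$ precisely when
$A_3>A_1+A_2$. In that case we define $h_c\in(a_3,a_2)$ by $\Psi(h_c)=\pi$.
Otherwise we put $h_c=a_3$.

For $h>a_2$ we have $j=1$, and $\phi$ turns back where $b=h$. The
substitution $b=h+(a_1-h)\sin^2\xi$ gives
\begin{equation}
\Psi(h)=\int_0^{\pi/2}\frac{b\,d\xi}{\sqrt{(b-a_2)(b-a_3)}} .
\label{Psi}
\end{equation}
The integrand exceeds one and decreases with $b$. So in this range
$\Psi>\pi/2$ and $d\Psi/dh<0$.

From now on we take $j=1$ for $h\ge h_c$ and $j=2$ for $h<h_c$, and define
$\ell_c(h)=2p_j(h)$. This function is continuous, since for $h_c>a_3$ both
$p_1(h_c)$ and $p_2(h_c)$ equal the quarter period. Our second main result is
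\begin{equation}
\text{ground state}\iff JL\le\ell_c(h),
\label{main2}
\end{equation}
the ground state being unique when the inequality is strict. The threshold
depends on the equilibrium only through $h$. We call equilibria with
$\ell=\ell_c(h)$ \emph{critical}. To prove Eq.~(\ref{main2}) we find the end
frames of the critical equilibria, show that their second variation is
nonnegative, show that longer equilibria are not ground states, and then
count solutions.

We first need the behavior of $\phi_j$. For $a_3<h<a_1$ and $h\ne h_c$,
\begin{equation}
0<\phi_1<\frac\pi2,\qquad \frac\pi2<\phi_2<\pi,\qquad
\frac{d\phi_j}{dh}<0 ,
\label{mono}
\end{equation}
each in its own range of $h$. The bounds follow from the definition of
$h_c$, from $\dot\phi<\dot\psi$ and, for $h>a_2$, from $2\Psi>\pi$. At
$h=a_2$ the angle $\phi$ approaches $\pi/2$ without reaching it. For the
derivative there are three cases. If $\phi$ has not yet turned back at $p_j$,
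then $S(\phi_j,h)=\pi$, and both partial derivatives of $S$ are positive. If
it has turned back, then $S(\phi_1,h)=2\Psi(h)-\pi$, and the right side
decreases with $h$. If it turns exactly at $p_1$, then $\theta=\pi/2$ there,
and differentiating $h=b\sin^2\theta+a_3\cos^2\theta$ gives
$d\phi_1/dh=1/b'(\phi_1)<0$.

Consider now the \emph{symmetric} piece $-p\le t\le p$ of the reference
solution. Let $g(t)$ be its frame, with $g(0)=1$. Since $\n(-t)$ is the
mirror image of $\n(t)$ in the plane normal to $\f_2$, we have
$g(-t)=\f_2\,g(t)\f_2^{-1}$. The end frame of the piece relative to its
starting frame is then $q=g(-p)^{-1}g(p)=-\f_2\w(p)$, where
\begin{equation}
\w=g^{-1}\f_2\,g=\cos\psi\,\hph+\sin\psi\,\hth
\label{w}
\end{equation}
is a vector fixed in space, seen from the material frame. It follows that
\begin{gather}
q_\jb=0,\qquad q_j=\sin\theta\sin\psi,\nonumber\\
q=-\cos\phi_j+\sin\phi_j\,\e_3\quad\text{at }p=p_j .
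\label{symq}
\end{gather}

All other nonuniform equilibria are obtained, up to half turns, by sliding
this piece along the solution, so that it occupies $t_*-p\le t\le t_*+p$. Let
$\n^*$ be the value of $\n$ at the midpoint and $\n_\pm$ its values at the
ends. We claim that
\begin{gather}
q_0=\frac{F_0(p,h)}{\sqrt\Lambda},\qquad
q_i=\frac{n_i^*F_i(p,h)}{\sqrt\Lambda},\label{factor}\\
\Lambda=1-(a_1-a_2)(a_2-a_3)\,y(p)^2\,n_2^{*2}>0,\nonumber
\end{gather}
where the $F$'s do not depend on $t_*$.

To see this put $\bsig=\n_++\n_-$ and $\bd=\n_+-\n_-$. The constancy of the
moment in space gives $\n_-q=q\n_+$, or
\[
\bq\cdot\bd=0,\qquad q_0\bd+\bq\times\bsig=0 .
\]
With a prime denoting $\partial/\partial t_*$, we also have
$2q'=q(a\n_+)-(a\n_-)q$. Together these give $2q_0'=-\bq\cdot a\bd$ and
\begin{equation}
2q_1'=(a_3-a_1)q_2\sigma_3+(a_1-a_2)q_3\sigma_2 ,
\label{slide}
\end{equation}
with its cyclic permutations. The addition theorems for the Jacobi functions
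\cite{ww} give
\[
\bsig=\frac2\Lambda\,(c_1n_1^*,\;c_1c_3n_2^*,\;c_3n_3^*),\qquad
d_2=\frac{2y\,\dot n_2^*}{\Lambda},
\]
where $c_1$, $c_3$ and $y$ are evaluated at $p$. Take $p$ and $t_*$ generic.
Conservation of $|\n|$ and $h$ makes $\bd$ normal to $\bsig$ and $a\bsig$.
Hence $\bd=\lambda\,\bsig\times a\bsig$, with $\lambda=y\Lambda/2c_1c_3$. The
two constraints on $q$ then say that $q_i=(\beta+\lambda q_0a_i)\sigma_i$ for
some $\beta$. Substituting, we find
\begin{align*}
q_0'&=\tfrac12\lambda^2(a_1-a_2)(a_2-a_3)(a_1-a_3)\,
\sigma_1\sigma_2\sigma_3\,q_0\\
&=-\frac{\Lambda'}{2\Lambda}\,q_0,\\
q_i'&=\frac{(\bsig\times a\bsig)_i}{2\sigma_i}\,q_i
=\frac{\Lambda_i}{\Lambda}\,\frac{\dot n_i^*}{n_i^*}\,q_i ,
\end{align*}
where $(\Lambda_1,\Lambda_2,\Lambda_3)=(c_3^2,1,c_1^2)$. Now
\begin{align*}
\Lambda-c_3^2&=(a_1-a_2)(a_1-a_3)\,y^2n_1^{*2},\\
\Lambda-c_1^2&=(a_2-a_3)(a_1-a_3)\,y^2n_3^{*2},
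\end{align*}
so each $\Lambda-\Lambda_i$ is a constant times $n_i^{*2}$. Therefore
$n_i^*/\sqrt\Lambda$ obeys the same linear equation as $q_i$. This proves
Eq.~(\ref{factor}) for generic values. Continuity and the half turns extend it
to all $p$ and all $\n^*$ with the given $h\in(a_3,a_1)$.

Comparing Eqs.~(\ref{symq}) and (\ref{factor}), we see that $F_j$ has a
simple zero at $p_j$. So every critical equilibrium has $q_j=0$, and
reversing the sign of $n_j^*$ gives a \emph{mirror} equilibrium with the same
energy and the same end frame. The sign of $q_0$ is that of $-\cos\phi_j$.
Moreover, when $q_j$ vanishes for all $t_*$, Eq.~(\ref{slide}) shows that
$I=(a_j-a_3)q_\jb^2+(a_j-a_\jb)q_3^2$ is unchanged by sliding. Evaluating it
on the symmetric piece gives
\begin{equation}
I=(a_j-a_\jb)\sin^2\phi_j(h).
\label{I}
\end{equation}
These statements extend by continuity to the uniform critical equilibria.

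Next we examine the stability of the critical equilibria, for $h$ as in
Eq.~(\ref{mono}). We start with the symmetric one, for which $r=r_0$. If
$\hat\chi$ and $\hat\gamma$ are measured from the midpoint, then
$\chi=2\hat\chi$, $\gamma=2\hat\gamma$ and
\[
D=4W\sin\hat\chi,\qquad W=h\sin\hat\chi-\hat\gamma r^2\cos\hat\chi .
\]
At the midpoint $\bu=\f_2$, so $\w=\cos\hat\chi\,\bu+\sin\hat\chi\,\e$. By
Eq.~(\ref{w}), $\hat\chi=\psi+\zeta$, where $\zeta$ is the angle about $\n$
from $\hph$ to $\bu$. Since $r\bu=\dot\theta\,\hth+\dot\phi\sin\theta\,\hph$,
we have
\[
r\cos\zeta=\dot\phi\sin\theta,\qquad r\sin\zeta=-\dot\theta .
\]
For $j=1$, $\dot\theta>0$ throughout $0<t\le p_1$. For $j=2$, $\dot\phi>0$
throughout and $\dot\theta>0$ at $p_2$. In both cases $\zeta$ starts from
zero, never reaches $\pm\pi$, and ends with $\sin\zeta<0$. Hence
$0<\hat\chi<\pi$.

To find the sign of $W$, apply the perturbation (\ref{sol3}) starting at the
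midpoint. There $\bv$ is normal to $\f_2$, so the perturbed solution is again
a reference solution, with a rescaled moment. As $\n\cdot\bv=1$ and
$\bom\cdot\bv=0$, we have $\delta h=-2h$. At fixed $t$ the material components
of $\w$ change by those of $\w\times\bet=(W/r)\n$. At the point where
$\psi=\pi$, which moves by some $\delta t$, we have $\w=-\hph$ before and
after the perturbation, and
$\dot\w=\w\times\bom=-h\hth+\dot\phi\sin\theta\,\n$. Therefore
\[
\frac Wr\n+(\dot\phi\sin\theta\,\n-h\hth)\,\delta t
=(\sin\theta\,\n+\cos\theta\,\hth)\,\delta\phi_j .
\]
Eliminating $\delta t$ and using $h+\dot\phi\cos\theta=b$, we obtain
\begin{equation}
W=-2\,r\,b\sin\theta\,\frac{d\phi_j}{dh}>0 .
\end{equation}
By Eq.~(\ref{stable}) the symmetric critical equilibrium is stable.

Now slide it. We show that $\Delta\ne0$ when $n_1^*n_2^*\ne0$, using $p$,
$t_*$ and $h$ as local coordinates on the space of equilibria. Changing $p$
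moves $q$ out of the surface $q_j=0$, since the zero of $F_j$ is simple.
Changing $h$ with $p=p_j(h)$ moves $q$ within this surface and changes $I$, by
Eqs.~(\ref{mono}) and (\ref{I}). Changing $t_*$ moves $q$ within the surface
at constant $I$. This last displacement is not zero, because
$q_3/q_0=n_3^*F_3/F_0$, where $F_0F_3\ne0$ by Eq.~(\ref{symq}) and
$\dot n_3^*=(a_2-a_1)n_1^*n_2^*$. The three displacements are independent, so
$\Delta\ne0$.

Every maximal interval of $t_*$ on which $n_j^*\ne0$ contains a point with
$n_\jb^*=0$, and such points are symmetric pieces up to half turns. Along a
continuous family, stability can be lost only where $\Delta$ vanishes. So the
critical equilibria on all these intervals are stable. They are dense among
the critical equilibria, all of which therefore have nonnegative second
variation. Jacobi's theorem now gives
\begin{equation}
\Delta>0\quad\text{for}\quad\ell<\ell_c(h).
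\label{noconj}
\end{equation}

An equilibrium with $\ell>\ell_c(h)$ is not a ground state. Consider its
initial piece of length $\ell_c$. If this piece has $n_j^*\ne0$, replace it by
its mirror. The new configuration has the same energy and end frame. It has a
corner, because two different solutions of Eq.~(\ref{euler}) cannot have the
same frame and moment at a point, and so its energy can be lowered. If
$n_j^*=0$, the piece is a limit of pairs of distinct mirror equilibria. The
map to the end frame is then not locally one to one, so $\Delta=0$ at
$\ell_c$, and Jacobi's theorem again lets us lower the energy.

It remains to count. Label the equilibria by the vector $\ell\n^*$, which is
a smooth invertible function of the initial moment. Those with
$\ell\le\ell_c(h)$ form a closed ball ${\cal B}$, which we have just shown to
contain all ground states. Let ${\cal K}$ be the set of end frames of the
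critical equilibria, which make up the boundary of ${\cal B}$. We have seen
that
\[
{\cal K}\subset\{q_1=0,\ q_0\le0\}\cup\{q_2=0,\ q_0\ge0\}.
\]
The complement of the right side is dense in the three-sphere. It is also
connected, since its parts with $q_0<0$ and $q_0>0$ are joined through the
points with $q_0=0$ and $q_1q_2\ne0$. So the complement of ${\cal K}$ is
connected. By Eq.~(\ref{noconj}) and the compactness of ${\cal B}$, the
number of equilibria in ${\cal B}$ with a given end frame is finite and
locally constant on this complement. It is therefore constant.

We evaluate this number at $q=1$. This frame is not in ${\cal K}$, since
$q_0\le0$ for $j=1$, while $q_3\ne0$ for $j=2$ by Eqs.~(\ref{symq}) and
(\ref{factor}) and $\phi_2<\pi$. A nonuniform equilibrium ending at $q=1$ has
$\bom(\ell)=\bom(0)$. The solution (\ref{sol2}) then vanishes at $\ell$,
contrary to Eq.~(\ref{noconj}). A uniform one with $\ell>0$ needs
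$h\ell\ge4\pi$, whereas $b\ge h$ implies $h\ell_c\le2\pi$. Only the relaxed
ribbon is left, and the number is one.

Thus each frame outside ${\cal K}$ is reached by exactly one equilibrium in
${\cal B}$, which must be its ground state. By Eq.~(\ref{noconj}) these
equilibria are dense in ${\cal B}$. The least energy is a continuous function
of the end frame, so every equilibrium in ${\cal B}$ is a ground state. If
$\ell<\ell_c$ it is the only one, for a second would let us put a corner into
its critical extension at no cost in energy. This completes the proof of
Eq.~(\ref{main2}).

The set ${\cal K}$ is the cut locus, and we can read off its shape. At a
point of ${\cal K}$ with $q_0\ne0$, the sign of $q_0$ fixes $j$ and
Eq.~(\ref{I}) fixes $h$. For $a_3<h<a_1$, the ratios $q_3/q_0$ and
$q_\jb/q_0$ then fix $n_3^*$ and $n_\jb^*$. Here $F_\jb\ne0$, because the
symmetric critical piece has $\Delta\ne0$ and $q_\jb$ is the only component
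that changes to first order when it slides. For $h=a_1$ or $a_3$ the only
choices are $\n^*=\pm\e_1$, which both give $q=-1$, or $\n^*=\pm\e_3$, which
give opposite values of $q_3$. So the ground states at such a point are
exactly one mirror pair, which merges at the edge $n_j^*=0$ of ${\cal K}$.

If $A_3\le A_1+A_2$, then ${\cal K}$ is a single disc in the surface $q_1=0$,
centered on the full turn $q=-1$. If $A_3>A_1+A_2$, this disc reaches the half
turns $q=\pm\e_3$. At each of them a further disc is attached, lying in the
perpendicular surface $q_2=0$. The points of attachment have $h=h_c$, where
$F_0=F_1=F_2=0$, and each has a whole circle of ground states. The moments of
inertia of a rigid body obey the triangle inequality, so this second regime
does not occur for a real top. It is the normal one for a thin strip, whose
stiffness for bending in its own plane far exceeds the other two.

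If the ribbon can also relax the sign of $q$, the configuration space is
$SO(3)$. Running the ribbon backwards shows that $q$ and $q^{-1}$ have the
same least energy, and $q^{-1}=-q$ when $q_0=0$. By the corner argument, a
ground state in $SO(3)$ cannot meet $q_0=0$ before its end. Of the two lifts
of a rotation, the one with $q_0>0$ therefore has the lower energy. The ground
states in $SO(3)$ are the equilibria with $\ell\le\ell_c(h)$ and
$q_0(\ell)\ge0$. The cut locus consists of all half turns, together with the
two extra discs when $A_3>A_1+A_2$.

We can also find the greatest energy that a clamp can store in a ground
state. It is $d^2/2L$, where $d=\max\sqrt h\,\ell_c(h)$ is the diameter of
$SU(2)$. By Eq.~(\ref{symq}) the end frame of the symmetric critical piece is
a rotation by $2\pi-2\phi_j$ about $\e_3$. The work done by the end moment as
$h$ varies is $-2J\cos\theta\,\delta\phi_j$, so
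\[
\frac{d}{dh}\big(\sqrt h\,\ell_c\big)
=-\frac{2\cos\theta(p_j)}{\sqrt h}\,\frac{d\phi_j}{dh}.
\]
This has the sign of $\cos\theta(p_j)$, which is negative just when $h>a_2$
and $\Psi(h)<\pi$. By Eq.~(\ref{Psi}), $\Psi$ decreases on this range from
infinity to $\pi a_1/2\sqrt{(a_1-a_2)(a_1-a_3)}$. Hence
\begin{equation}
d=2\pi\sqrt{A_1}\quad\text{if}\quad 4(A_2-A_1)(A_3-A_1)\le A_2A_3 .
\end{equation}
Otherwise $\Psi(h)=\pi$ has a unique root in $(a_2,a_1)$, where $p_1$ is the
quarter period, and at this root
\begin{equation}
d=2\sqrt h\,K(k)/\varpi ,
\end{equation}
with $K$ the complete elliptic integral of the first kind. As $A_2\to A_3$ the
latter becomes $\pi A_3/\sqrt{A_3-A_1}$, in agreement with Ref.~\cite{pod}.

We are now ready to include thermal fluctuations. The partition function
$Q(q)$ at fixed end frame is the heat kernel of half the Laplacian of the
metric in Eq.~(\ref{energy}), at time $k_BTL$. On a compact manifold, the
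ratio of the heat kernel to the Euclidean Gaussian in the distance has an
expansion in powers of the time. The expansion is uniform on compact sets that
avoid the cut locus and may be differentiated \cite{ludewig}. Its leading term
is the inverse square root of the Jacobian (\ref{vv}) along the shortest
geodesic \cite{molchanov,neel}. Eq.~(\ref{main2}) tells us which geodesic this
is and where the expansion applies. For every $q\notin{\cal K}$,
\[
Q=\frac{e^{-{\cal E}_{cl}/k_BT}}{(2\pi k_BTL)^{3/2}\sqrt\Delta}\,
\big[1+O(k_BT)\big].
\]
Up to a term independent of $q$, the free energy is
\begin{equation}
{\cal F}=\frac{h\ell^2}{2L}+\frac{k_BT}2\log\frac{D}{\ell^2}
+O\big((k_BT)^2\big).
\label{free}
\end{equation}
As $\ell\n^*$ ranges over the interior of ${\cal B}$, Eqs.~(\ref{main1}),
(\ref{uniform}) and (\ref{free}) give the free energy in parametric form, and
every end frame outside ${\cal K}$ occurs exactly once. The mean moment is the
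derivative of ${\cal F}$ with respect to a rotation of the clamp. On
${\cal K}$, away from its edges and points of attachment, the two mirror
states contribute equally \cite{molchanov}, and the classical moment jumps as
the clamp is turned through ${\cal K}$.

As an example, turn the clamp by an angle $\vartheta$ about a principal axis
of stiffness $A$, the other stiffnesses being $A'$ and $A''$. The uniform
state, with $\ell=A\vartheta$, is the ground state up to
$\vartheta=\ell_c(1/A)/A$, and Eq.~(\ref{uniform}) gives its thermal
correction throughout this range. To first order in $\vartheta$ and $k_BT$ the
moment is
\begin{equation}
M=\Big[\frac AL-k_BT\,\frac{A^2-(A'-A'')^2}{12A'A''}\Big]\vartheta ,
\label{moment}
\end{equation}
as one also expects from the Ricci curvature of the group \cite{milnor2}.
Fluctuations soften the response about all three axes if $A_3<A_1+A_2$, as
they soften the bending response in Ref.~\cite{ss}. If $A_3>A_1+A_2$ they
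stiffen it about the two soft axes.

To conclude, we have found the fluctuation determinant (\ref{main1}), the
stability condition (\ref{stable}) and the ground states (\ref{main2}) of a
clamped ribbon with three unequal stiffnesses. These results are exact within
the model. The free energy (\ref{free}) is asymptotic in the stiff limit, and
we have not given an approximation that stays uniform near the edges of
${\cal K}$, where $\Delta$ vanishes. Intrinsic twist, tension and self contact
have also been left out, and they would be needed for a quantitative account of
DNA looping. The results apply most directly to short flat strips. For these
they predict mirror related shapes of equal energy at the end frames in
${\cal K}$, a circle of such shapes at a half turn about the stiffest axis,
and a thermal stiffening of the soft modes.

\end{document}
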